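# Sierpiński compacta as boundaries of right-angled Coxeter groups: a proof by central projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Świątkowski proved that a right-angled Coxeter system has the $n$-dimensional Sierpiński compactum as its visual boundary whenever its nerve is an $(n+1)$-sphere with holes subject to two combinatorial conditions. We give a short proof of this theorem for all $n\ge 1$. The main step uses central projection to identify the visual boundary of a half-space in a CAT(0) cubical PL manifold with the compactification of the bounding hyperplane.

## 1. Introduction.

A right-angled Coxeter system $(W,S)$, with $S$ finite, determines a CAT(0) cube complex $\Sigma$, its Coxeter–Davis complex (see [Da]). The visual boundary of $\Sigma$ is denoted $\partial_\infty(W,S)$. This note gives a simpler proof of the main theorem of [Sw2], which recognizes many such boundaries as Sierpiński compacta. Throughout, $n\ge1$.

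**1.1 Definition.** A compact set $\Pi\subset S^{n+1}$ is an *$n$-dimensional Sierpiński compactum* if the components of $S^{n+1}\setminus\Pi$ have these properties:

1. their union is dense;
2. each is carried onto an open hemisphere by a homeomorphism of $S^{n+1}$;
3. they form a null family, that is, only finitely many have diameter above any given $\varepsilon>0$;
4. their closures are pairwise disjoint.

By a theorem of Cannon ([Ca], [DV]), all such sets are homeomorphic.

**1.2 Definition.** Let $L$ be a flag complex, PL embedded as a proper subset of $S^{n+1}$, and call the components of $S^{n+1}\setminus L$ *holes*. Then $L$ is an *$(n+1)$-sphere with holes* if, for each hole $\Omega$, a PL homeomorphism of $S^{n+1}$ takes $\overline\Omega$ to a hemisphere and $\mathrm{bd}(\Omega)=\overline\Omega\setminus\Omega$ to the equator, and $\mathrm{bd}(\Omega)$ is a full subcomplex of $L$.

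A full subcomplex $C\subset L$ is *3-convex* if it contains every common neighbour of any two of its non-adjacent vertices.

**1.3 Theorem** (Świątkowski, Theorem 1.3 in [Sw2]). *Suppose that the nerve $L$ of a right-angled Coxeter system $(W,S)$ is an $(n+1)$-sphere with holes in which*

*(a) the closures of two different holes meet in a simplex of $L$ or not at all;*

*(b) $\mathrm{bd}(\Omega)$ is 3-convex in $L$ for every hole $\Omega$.*

*Then $\partial_\infty(W,S)$ embeds in $S^{n+1}$ as an $n$-dimensional Sierpiński compactum.*

We keep the starting point of [Sw2]. Coning off the holes places $\Sigma$ in a CAT(0) manifold, and the complementary components at infinity then correspond to half-spaces. (Compare Lafont's earlier Riemannian result [Lf].) We change the way in which the four conditions are verified.

The hardest is condition (2), which excludes wild spheres at infinity. Section 3 of [Sw2] obtains it by redoing, for manifolds with boundary, the induction of Davis and Januszkiewicz [DJ] over piecewise euclidean and piecewise spherical complexes, and then following the boundary through an inverse limit. Lafont and Tshishiku [LT] take the same route in a CAT($-1$) setting. We show that no relative version of [DJ] is needed. By central projection, the position at infinity of a hyperplane $M$ does not depend on the ambient manifold. That manifold may therefore be replaced by $M\times\mathbb R$, where the position is evident. I know of no earlier use of this argument.

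For conditions (3) and (4), Sections 4–6 of [Sw2] use local 3-convexity, an auxiliary convex subcomplex and a special metric at infinity. Here both conditions come from the observation that two suitable hyperplane carriers meet in a single cube. Condition (1), derived in [Sw2] from virtual cohomological dimension, needs only the extension of geodesics.

Apart from textbook material we quote two results, on both of which [Sw2] also rests: the Davis–Januszkiewicz theorem and the cell-like approximation theorem (3.2 and 3.3 below). We need them only for manifolds without boundary, and neither says anything about the position of a submanifold. No result of [Sw2] is used.

Section 2 constructs the embedding and verifies (1) and (2), the latter by Proposition 3.1. Section 3 proves that proposition. Section 4 verifies (3) and (4), and is the only place where (a) and (b) enter.

## 2. Filling the holes of the nerve.

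This section proves the first half of the theorem.

**2.1 Proposition.** *If the nerve $L$ of $(W,S)$ is an $(n+1)$-sphere with holes, then $\partial_\infty(W,S)$ has an embedding in $S^{n+1}$ satisfying conditions (1) and (2) of Definition 1.1.*

We first collect standard facts, for which we refer to [BH, Chapter II.8], [Wi] and [Da, Chapters 4, 7, 12].

*Rays and hyperplanes.*

Let $X$ be a locally finite CAT(0) cube complex. The space $\overline X=X\cup\partial_\infty X$ is compact and metrizable. Convergence in it means locally uniform convergence of the geodesics issuing from a base point $o$. If $F$ is closed and convex and $o\in F$, then $\xi\in\partial_\infty F$ exactly when the ray $[o,\xi)$ lies in $F$. Convexity of the metric gives:

**(F1)** Let $x_k\in\overline X$, and let $y_k\in X$ lie at uniformly bounded distance from the geodesic joining $o$ to $x_k$, with $d(o,y_k)\to\infty$. Then $x_k\to\xi$ if and only if $y_k\to\xi$.

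The *carrier* $N(M)$ of a hyperplane $M$ is the union of the cubes meeting $M$. It is convex and isometric to $M\times[0,1]$, with $M=M\times\{1/2\}$. The second coordinate extends to a continuous *height function* $t_M:X\to[0,1]$ which is locally constant off $N(M)$. There are two choices, $t_M$ and $1-t_M$. The height is constant on any connected subcomplex having no edge dual to $M$. A geodesic meets $N(M)$ in an interval, on which the height is affine. Therefore:

**(F2)** The height is monotone along every geodesic. If it increases somewhere along a ray, it reaches the value $1$ on that ray.

The *half-spaces* $H_M^+=\{t_M\ge1/2\}$ and $H_M^-=\{t_M\le1/2\}$ are closed and convex. Applying (F2) to rays from a point of $M$, we see that the two sets $\partial_\infty H_M^\pm$ cover $\partial_\infty X$ and meet in $\partial_\infty M$. We shall study the open set

$$U_M=\partial_\infty X\setminus\partial_\infty H_M^-=\partial_\infty H_M^+\setminus\partial_\infty M.$$

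*The embedding.*

For each hole $\Omega$, attach to $L$ a simplicial cone over $\mathrm{bd}(\Omega)$, and call its apex a *cone vertex*. The cone and $\overline\Omega$ are PL balls with the same boundary, so the resulting complex $L'$ is a PL $(n+1)$-sphere. It contains $L$ as a full subcomplex. It is flag because $L$ is flag, each $\mathrm{bd}(\Omega)$ is full, and no two cone vertices are adjacent.

In the rest of this section and in Section 4, $X$ is the Coxeter–Davis complex of the right-angled Coxeter group with nerve $L'$. The vertices of $X$ are the group elements, its edges $\{g,gs\}$ are labelled by the vertices $s$ of $L'$, and all its vertex links are copies of $L'$. By Theorem 3.2, $\partial_\infty X\cong S^{n+1}$.

The special subgroup generated by a full subcomplex $K\subset L'$ spans a convex subcomplex $\Sigma_K\subset X$. In particular $\Sigma=\Sigma_L$ is convex, and our embedding is the inclusion $\partial_\infty\Sigma\subset\partial_\infty X$. The translates $g\Sigma_K$ have the following standard properties.

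**(F3)** We have $g\Sigma_K\cap g\Sigma_{K'}=g\Sigma_{K\cap K'}$. If $K$ is a simplex or is empty, $g\Sigma_K$ is a single cube.

**(F4)** The hyperplane dual to $\{g,gs\}$ has carrier $g\Sigma_{\mathrm{st}(s)}$, where $\mathrm{st}(s)$ is the closed star in $L'$. The edges dual to it are exactly the edges of this carrier labelled $s$.

**(F5)** The subcomplex $g\Sigma_K$ contains all shortest edge paths between its vertices. Every vertex $v$ of $X$ has a *gate* in it: a vertex $u\in g\Sigma_K$ such that each vertex of $g\Sigma_K$ is joined to $v$ by a shortest edge path through $u$.

**2.2 Lemma.** *Let a geodesic segment $[z,x]$, with $x\ne z$, meet $Y=g\Sigma_K$ exactly in $z$. Then there are a vertex $q\in Y$ and a generator $s\notin K$ such that the hyperplane $J$ dual to $\{q,qs\}$, with one of its height functions, satisfies*

$$z\in N(J),\qquad t_J=0\ \text{ on }Y,\qquad t_J(x)>0.$$

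**Proof:** Some initial subsegment $[z,z']$, with $z'\neq z$, lies in a cube $Q$. By convexity $Q\cap Y$ is a face of $Q$, and it does not contain $z'$. So some coordinate of $Q$, suitably oriented, vanishes on this face and is positive at $z'$. This coordinate is the restriction of $t_J$, where $J$ is dual to an edge $\{q,qs\}$ of $Q$ with $q\in Y$ and $qs\notin Y$. In particular $z\in Q\subset N(J)$.

Since $Y=q\Sigma_K$, we have $s\notin K$. Hence no edge of $Y$ is dual to $J$, and $t_J=0$ on $Y$. Finally $t_J(x)\ge t_J(z')>0$ by (F2). ∎

*The complementary components.*

Call a hyperplane $M$ *peripheral* if it is dual to an edge $\{w,wc\}$, where $w\in W$ and $c$ is a cone vertex. No edge of $\Sigma$ is dual to it, so we may choose $t_M$ to vanish on $\Sigma$.

**2.3 Lemma.** *If $M\ne M'$ are peripheral, then $t_{M'}=0$ on $N(M)\cup H_M^+$.*

**Proof:** Let $M$ be dual to $\{w,wc\}$ as above. The only cone vertex in $\mathrm{st}(c)$ is $c$, so by (F4) no edge of $N(M)$ is dual to $M'$. Thus $t_{M'}=t_{M'}(w)=0$ on $N(M)$. By symmetry $t_M=0$ on $N(M')$. The connected set $H_M^+$ therefore misses $N(M')$, so $t_{M'}$ is constant on it. As $H_M^+$ contains $M$, the constant is $0$. ∎

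**2.4 Lemma.** *The components of $\partial_\infty X\setminus\partial_\infty\Sigma$ are the sets $U_M$ with $M$ peripheral.*

**Proof:** These sets miss $\partial_\infty\Sigma$, because $\Sigma\subset H_M^-$. Conversely, if $\xi\notin\partial_\infty\Sigma$, the ray $[1,\xi)$ from the identity vertex has a last point $z$ in $\Sigma$. Lemma 2.2, with $Y=\Sigma$, gives a peripheral $M$ whose height increases along this ray. By (F2) the ray leaves $H_M^-$, so $\xi\in U_M$.

The sets $U_M$ are open, pairwise disjoint by Lemma 2.3, and connected by Proposition 3.1. Hence they are the components. ∎

**Proof of Proposition 2.1:** Condition (2) follows from Lemma 2.4 and Proposition 3.1.

For (1), let $\xi\in\partial_\infty\Sigma$, and choose vertices $w_k\in W$ converging to $\xi$. Since $L\ne S^{n+1}$, there is a cone vertex $c$. Geodesics in a complete CAT(0) manifold can be extended indefinitely ([BH, II.5.8 and II.5.12]), so $[1,w_kc]$ lies on a ray $[1,\xi_k)$. This ray leaves $\Sigma$, whence $\xi_k\notin\partial_\infty\Sigma$. It passes within distance $1$ of $w_k$, whence $\xi_k\to\xi$ by (F1). ∎

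## 3. Central projection onto a hyperplane.

In this section $X$ is any CAT(0) cube complex whose vertex links are PL $(n+1)$-spheres, and $M$ is any hyperplane of $X$. From Section 2 we use only the general facts on rays and hyperplanes. The vertex links of $M$ are links of vertices in PL $(n+1)$-spheres, hence PL $n$-spheres. So $M$ is a CAT(0) cubical $(n+1)$-manifold.

**3.1 Proposition.** *Some homeomorphism $\partial_\infty X\to S^{n+1}$ takes $\partial_\infty H_M^+$ and $\partial_\infty H_M^-$ onto opposite closed hemispheres. In particular it takes $U_M$ onto an open hemisphere, and $\overline{U_M}=\partial_\infty H_M^+$.*

This is essentially the hyperplane case of Corollary 3.2 in [Sw2]. We now state the two results quoted in our proof.

A nonempty finite-dimensional compact metric space is *cell-like* if all its maps to ANRs are null-homotopic; see [La] for equivalent definitions. The first result is from Section 3b of [DJ], and its proof is completed in the appendix to [Sw1]. Assertion (i) is the step from which (ii) is deduced.

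**3.2 Theorem** (Davis–Januszkiewicz). *Let $Z$ be a CAT(0) cube complex whose vertex links are PL $m$-spheres. Then:*

*(i) for $o\in Z$ and $0<r<R$, the geodesic projection $S_R(o)\to S_r(o)$ between metric spheres has cell-like point preimages;*

*(ii) $\partial_\infty Z$ is homeomorphic to $S^m$.*

For $p\ne o$, the *shadow* $\{\xi\in\partial_\infty Z: p\in[o,\xi)\}$ is the inverse limit of the preimages of $p$ in the spheres $S_R(o)$, as $R\to\infty$. A map from an inverse limit of compacta to an ANR factors, up to homotopy, through one of the terms. So (i) implies that *shadows are cell-like*.

**3.3 Approximation Theorem.** *Let $f:A\to B$ be a proper map between topological $m$-manifolds without boundary, with all point preimages cell-like. For any compatible metric $d$ on $B$ there is a homeomorphism $h:A\to B$ with $d(f(a),h(a))\le1$ for all $a\in A$.*

This is due to Siebenmann [Si] for $m\ge5$ and to Quinn [Qu] for $m=4$. The cases $m\le3$ go back to Moore and Armentrout and are also covered by [Si], whose extra hypothesis for $m=3$ holds by the Poincaré conjecture.

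In euclidean space, central projection identifies an open hemisphere of directions with an affine hyperplane. The next lemma imitates this, using a face of the carrier as the screen.

**3.4 Lemma.** *The identity of $\partial_\infty M$ extends to a homeomorphism from $\partial_\infty H_M^+$ onto $\overline M=M\cup\partial_\infty M$.*

**Proof:** Fix $o\in M$. For $y\in M$ write $y^+=(y,1)\in N(M)$, so that $d(y,y^+)=1/2$. If $\xi\in U_M$, the height along $[o,\xi)$ grows at a constant positive rate until the ray leaves the carrier. Hence this ray contains exactly one point of the form $y^+$. Put $f(\xi)=y$. For $\xi\in\partial_\infty M$ put $f(\xi)=\xi$. This defines

$$f:\partial_\infty H_M^+\to\overline M.$$

Both spaces are compact and metrizable, so $f$ is continuous if its graph is closed. Let $\xi_k\to\xi$ and $y_k=f(\xi_k)\to y$. If infinitely many $\xi_k$ lie in $\partial_\infty M$, then $\xi=y\in\partial_\infty M$. So assume that all $\xi_k$ lie in $U_M$. If $y\in M$, then $y_k^+\to y^+$, and so $y^+\in[o,\xi)$. If $y\in\partial_\infty M$, then $\xi=y$ by (F1), since $y_k$ is within $1/2$ of $[o,\xi_k)$. In every case $f(\xi)=y$, so $f$ is continuous.

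Since $f^{-1}(M)=U_M$, the restriction $f:U_M\to M$ is proper. Its domain is open in $\partial_\infty X\cong S^{n+1}$, so it is a map between $(n+1)$-manifolds without boundary. The preimage of $y$ is the shadow of $y^+$, which is cell-like. Theorem 3.3 gives a homeomorphism $h:U_M\to M$ within distance $1$ of $f$ in the CAT(0) metric of $M$.

Extend $h$ by the identity on $\partial_\infty M$. If points $\xi_k\in U_M$ converge to $\xi\in\partial_\infty M$, then $f(\xi_k)\to\xi$, and hence $h(\xi_k)\to\xi$ by (F1). The extension is thus a continuous bijection between compact metrizable spaces, so it is a homeomorphism. ∎

**Proof of Proposition 3.1:** Apply Lemma 3.4 on both sides of $M$. It identifies $\partial_\infty X$ with two copies of $\overline M$ glued by the identity of $\partial_\infty M$, the copies corresponding to $\partial_\infty H_M^\pm$. So, up to homeomorphism, the triple

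$$(\partial_\infty X,\ \partial_\infty H_M^+,\ \partial_\infty H_M^-)$$

depends only on the cube complex $M$.

Now $M\times\mathbb R$ is also a CAT(0) cube complex whose vertex links are PL $(n+1)$-spheres, and it has $M\times\{1/2\}$ as a hyperplane. We may therefore take $X=M\times\mathbb R$. Then $\partial_\infty X$ is the suspension of $\partial_\infty M$ ([BH, II.8.11]), and the sets $\partial_\infty H_M^\pm$ are its two cones. By Theorem 3.2(ii), $\partial_\infty M\cong S^n$, and the proposition follows. ∎

## 4. End of the proof of Theorem 1.3.

We return to the complex $X$ of Section 2 and assume (a) and (b). It remains to verify conditions (3) and (4) for the sets $U_M$ of Lemma 2.4. Both follow from the next lemma. Its statement is modelled on Proposition 5.3(a) of [Sw2]. The proof is different, and uses gates in a manner familiar from the study of contracting subcomplexes (compare [Ge]).

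**4.1 Lemma.** *Let $M$ be peripheral, let $v$ be a vertex with $t_M(v)=0$, and let $u$ be the gate of $v$ in $N(M)$. For every $\xi\in\overline{U_M}$, the ray $[v,\xi)$ meets $N(M)$ within distance $\sqrt{n+2}$ of $u$.*

**Proof:** Meeting a given compact set is a closed condition on rays from $v$, so we may assume $\xi\in U_M$. The ray then crosses $M$, and so has a first point $z$ in $N(M)=w\Sigma_{\mathrm{st}(c)}$. Here $w\in W$, and $c$ is the cone vertex of a hole $\Omega$. Since $\dim X=n+2$, it suffices to show that $z$ and $u$ lie in a common cube. If $z=v$, then $u=v$ too, so assume $z\neq v$.

Apply Lemma 2.2 to $[z,v]$ and $Y=N(M)$. We obtain a hyperplane $J$ dual to an edge $\{q,qs\}$, with $q\in N(M)$ and $s\notin\mathrm{st}(c)$, such that $z\in N(J)$ and $t_J(u)=0<t_J(v)$. Take a shortest edge path from $v$ to $q$ through $u$. It traverses an edge dual to $J$ before reaching $u$, and it ends at $q\in N(J)$. By (F4) and (F5), $u\in N(J)$. Thus, by (F3) and (F4), both $z$ and $u$ lie in

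$$N(J)\cap N(M)=q\,\Sigma_{\mathrm{st}(s)\cap\mathrm{st}(c)}.$$

This is a single cube provided that any two distinct vertices $x,y$ of $\mathrm{st}(s)\cap\mathrm{st}(c)$ are adjacent. Since $s\notin\mathrm{st}(c)$, such vertices are common neighbours of $s$ and $c$, and in particular lie in $\mathrm{bd}(\Omega)$. If $s$ is the cone vertex of another hole, they are adjacent by (a). Otherwise $s$ is a vertex of $L$ outside $\mathrm{bd}(\Omega)$, and they are adjacent by (b). ∎

*Condition (3).*

Suppose the family is not null. Then there are distinct peripheral hyperplanes $M_k$ and points $\xi_k,\eta_k\in U_{M_k}$ with $\xi_k\to\xi$, $\eta_k\to\eta$ and $\xi\ne\eta$. Let $u_k$ be the gate of the vertex $1$ in $N(M_k)$. A bounded set meets only finitely many carriers, so $d(1,u_k)\to\infty$. By Lemma 4.1, both $[1,\xi_k)$ and $[1,\eta_k)$ pass within $\sqrt{n+2}$ of $u_k$. By (F1), the sequence $u_k$ converges to both $\xi$ and $\eta$, a contradiction.

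*Condition (4).*

Suppose $\xi\in\overline{U_M}\cap\overline{U_{M'}}$ for peripheral $M\ne M'$. Choose a vertex $v\in H_{M'}^+$. Since $\xi\in\partial_\infty H_{M'}^+$, we have $t_{M'}\ge1/2$ on the whole ray $[v,\xi)$. On the other hand $t_M(v)=0$ by Lemma 2.3, so by Lemma 4.1 this ray meets $N(M)$. There $t_{M'}=0$, again by Lemma 2.3, a contradiction.

Together with Proposition 2.1, this proves Theorem 1.3. ∎
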